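\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\uh}{\upharpoonright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}

\title{An ultrafilter proof of the weakness of the\\ Erd\H{o}s-Moser theorem under arithmetic reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

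\begin{document}
\maketitle

\begin{abstract}
Levy Patey and Mimouni showed that every instance of the Erd\H{o}s-Moser theorem has a solution in which a given non-arithmetic set remains non-arithmetic, that the same is true at each level of the arithmetic hierarchy, and that $\Delta^0_n$ instances have low${}_{n+1}$ solutions. We give a short, self-contained proof of these three theorems. It uses one notion of forcing, a variant of Mathias forcing along an ultrafilter, and one forcing question. The work specific to each theorem is essentially the choice of the ultrafilter.
\end{abstract}

\section{Introduction}

This article is about the information that can be coded into the transitive subtournaments of a tournament. A \emph{tournament} is a binary relation~$R$ on~$\omega$ which has no loops and orients each pair of distinct integers in exactly one direction. A set is \emph{$R$-transitive} if it contains no 3-cycle of~$R$. The following statement is named after a finite theorem of Erd\H{o}s and Moser~\cite{EM}.

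\begin{statement}[Erd\H{o}s-Moser theorem]
$\EM$ asserts that for each tournament~$T$ there is an infinite $T$-transitive set.
\end{statement}

\subsection{$\EM$ in Reverse Mathematics}

Ramsey's theorem for pairs ($\RT^2_2$) implies $\EM$ over~$\RCA_0$, and Lerman, Solomon and Towsner~\cite{LST} showed that the converse fails. The gap is wider for instances of arbitrary complexity. A coloring of pairs can make all its infinite homogeneous sets sparse enough to compute~$\emptyset'$, whereas no tournament can code a non-computable set into all its solutions. The latter fact is due to Patey and to Wang (see~\cite{LPM}). Its analogue for the pigeonhole principle~$\RT^1_2$ is a theorem of Dzhafarov and Jockusch~\cite{DJ}.

\subsection{$\EM$ under stronger reductions}

Extending the first and second jump control of Cholak, Jockusch and Slaman~\cite{CJS}, Monin and Patey~\cite{MP1,MP2} controlled all the iterated jumps of solutions to~$\RT^1_2$. Levy Patey and Mimouni~\cite{LPM} adapted their machinery to tournaments and obtained the three theorems below.

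\begin{maintheorem}\label{thm:arith}
Let $T$ be a tournament and $B$ a non-arithmetic set. For some infinite $T$-transitive set~$H$, the set~$B$ is not arithmetic in~$H$.
\end{maintheorem}

\begin{maintheorem}\label{thm:layer}
Let $n \geq 1$, let $T$ be a tournament and let $B$ be a non-$\Sigma^0_n$ set. For some infinite $T$-transitive set~$H$, the set~$B$ is not~$\Sigma^0_n(H)$.
\end{maintheorem}

\begin{maintheorem}\label{thm:low}
Let $n \geq 1$ and let $T$ be a $\Delta^0_n$ tournament. Some infinite $T$-transitive set~$H$ satisfies $H^{(n+1)} \leq_T \emptyset^{(n+1)}$.
\end{maintheorem}

Our purpose is to give a simpler proof of all three, including the sharper form of the last one that is proved in~\cite{LPM} (Theorem~\ref{thm:pa} below). No result of~\cite{LPM,MP1,MP2} is assumed. Beyond textbook facts, we quote only the low basis theorem~\cite{JS}: every non-empty $\Pi^0_1(Z)$ subclass of~$2^\omega$ has a member~$M$ with $(M \oplus Z)' \leq_T Z'$.

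\subsection{Definitions and notation}

All tournaments have domain~$\omega$, as in the proofs of~\cite{LPM}. (Some such convention is needed, since there are infinite sets all of whose infinite subsets compute~$B$.) All ultrafilters are non-principal ultrafilters on~$\omega$.

The letters $\sigma, \tau, \rho$ denote finite subsets of~$\omega$, and $\sigma < X$ means that each element of~$\sigma$ is smaller than each element of~$X$. A \emph{family} is a set of finite sets, and a \emph{collection} is a set of families. One family \emph{misses} another if they are disjoint. Given a family~$D$ and a set~$X$, put
\[
D/\sigma = \{\tau : \sigma \cup \tau \in D\}, \qquad X^\bullet = \{\{x\} : x \in X\}.
\]
We write $W^Z_e$ for the $e$th $Z$-c.e.\ set, viewed as a family when convenient.

A \emph{Scott set} is a countable Turing ideal~$\M$ which meets every non-empty $\Pi^0_1(Z)$ subclass of~$2^\omega$ with $Z \in \M$. A \emph{code} of~$\M$ is a set $M = \bigoplus_i X_i$ such that $\M = \{X_i : i \in \omega\}$. A family is $\Sigma^0_1(\M)$ if it is c.e.\ in a member of~$\M$. A set~$P$ has \emph{PA degree over~$Z$} if it computes a member of every non-empty $\Pi^0_1(Z)$ subclass of~$2^\omega$.

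\subsection{Organization of this paper}

Section~\ref{sect:picture} outlines the argument and says which of its ideas come from earlier work. Section~\ref{sect:large} constructs the ultrafilters, and Section~\ref{sect:forcing} develops the forcing. The three main theorems are proved in Sections~\ref{sect:arith}, \ref{sect:layer} and~\ref{sect:low}.

\section{The big picture}\label{sect:picture}

\subsection{Forcing along an ultrafilter}

We fix an ultrafilter~$\U$ before forcing. A condition consists of a finite stem and a reservoir. The reservoir requires the future elements to lie in some $X \in \U$ and to be transitive for finitely many tournaments, with no restriction on the complexity of these parameters.

Two conditions with the same stem are compatible. Hence all we need to know about a sentence~$\varphi$ is the family~$D_\varphi$ of stems of conditions forcing it, and the forcing question at a stem~$\sigma$ is whether $D_\varphi/\sigma$ meets every reservoir. This question is correct for any ultrafilter. We then choose~$\U$ so that the question is also simple to define, and so that its answers disagree with~$B$. Both choices rest on one compactness lemma, Lemma~\ref{lem:refutation}.

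\subsection{Relation to earlier work}

Several ideas are borrowed. Recording finitely many tournaments in a condition, and quantifying them out by compactness, is the idea of Levy Patey and Mimouni~\cite{LPM}. It resembles the treatment of side conditions in Kumabe-Slaman forcing~\cite{SS}. The combinatorics of Lemma~\ref{lem:extension} come from~\cite{LST,Pat}. Proposition~\ref{prop:adapted} recasts the tower of cohesive and minimal classes of Monin and Patey~\cite{MP2}, which is also the basis of the later work~\cite{LLM}. The compactness argument in Proposition~\ref{prop:top} descends from the disjunctive arguments of~\cite{DJ,Wang}. Mathias forcing along an ultrafilter is classical~\cite{Mat}, and without the tournaments our large families are the positive sets used by Hru\v{s}\'ak and Minami~\cite{HM} to study it.

The simplification comes from two changes.
\begin{itemize}
\item Largeness is defined for families of finite sets, and is tested against all reservoirs at once. The theory of partition regular classes is no longer needed. Neither are the minimal intervals in the conditions of~\cite{LPM}, nor the colorings and the count of tournaments in its forcing question.
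\item To reach the exact level~$\Sigma^0_n$, the proof in~\cite{LPM} introduces a second notion of forcing with a second forcing question. These live on a Scott set tailored to~$T$, which is built with a third, disjunctive, notion of forcing. Here all of this is replaced by Proposition~\ref{prop:top}, which only refines the choice of~$\U$ and does not involve~$T$.
\end{itemize}

\section{Ultrafilters and largeness}\label{sect:large}

\begin{definition}
Given a finite, possibly empty, tuple~$\vec R$ of tournaments and a set~$X$, let $\Tr(\vec R, X)$ be the family of finite subsets of~$X$ which are transitive for every member of~$\vec R$. It is a \emph{$\U$-reservoir} if $X$ belongs to the ultrafilter~$\U$, and a $\U$-reservoir \emph{from~$\M$} if moreover $\vec R, X \in \M$. A family is \emph{$\U$-large} if it meets every $\U$-reservoir, and \emph{$\U$-small} otherwise.
\end{definition}

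We drop the prefix~$\U$ when it is clear. The intersection of two reservoirs is a reservoir. Since singletons are transitive, $X^\bullet$ is large if and only if $X \in \U$.

\subsection{Consistent collections}

\begin{definition}
An ultrafilter~$\U$ \emph{realizes} a collection~$\DD$ if every member of~$\DD$ is $\U$-large. A collection is \emph{consistent} if some ultrafilter realizes it.

An \emph{$m$-refutation} of a tuple of families $(D_1, \dots, D_r)$ consists of an $m$-tuple~$\vec R$ of tournaments and sets $Y_1, \dots, Y_r$ covering $[m, \infty)$, such that $D_j$ misses $\Tr(\vec R, Y_j)$ for each~$j$.
\end{definition}

\begin{lemma}\label{lem:refutation}
\leavevmode
\begin{enumerate}
\item[(1)] A collection is inconsistent if and only if some finite tuple of its members has an $m$-refutation for some~$m$.
\item[(2)] The $m$-refutations of a tuple of $Z$-c.e.\ families form a $\Pi^0_1(Z)$ subclass of~$2^\omega$. Hence having no $m$-refutation is a $\Sigma^0_1(Z)$ property. Both facts are uniform in~$m$ and in indices for the families.
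\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call $Y$ \emph{bad} if some member of the collection misses $\Tr(\vec R, Y)$ for some~$\vec R$. An ultrafilter realizes the collection exactly when it contains no bad set. Such an ultrafilter exists exactly when no finite union of bad sets is cofinite. A refutation provides such a cofinite union. Conversely, from such a union we obtain an $m$-refutation for all large~$m$, by concatenating the tuples~$\vec R$ involved and padding with arbitrary tournaments.

(2) Each clause in the definition of an $m$-refutation is $\Pi^0_1(Z)$. The second assertion follows by compactness.
\end{proof}

By~(1), the union of an increasing sequence of consistent collections is consistent.

\subsection{Towers of Scott sets}

The next lemma is well known, and its last item is Wang's basis theorem~\cite[Theorem 3.6]{Wang}. We recall the proof.

\begin{lemma}\label{lem:scott}
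Every set~$Z$ belongs to a Scott set whose code~$M$ can be chosen to satisfy any one of the following:
\begin{enumerate}
\item[(a)] $M' \leq_T Z'$;
\item[(b)] $M \leq_T P$, for a given $P$ of PA degree over~$Z$;
\item[(c)] $B$ is not c.e.\ in~$M$, for a given $B$ which is not c.e.\ in~$Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^Y_0, S^Y_1, \dots$ be uniformly $Y$-computable binary trees whose sets of paths are all the $\Pi^0_1(Y)$ classes. Let $\C$ be the $\Pi^0_1(Z)$ class of all $\bigoplus_i X_i$ such that $X_0 = Z$ and, for all $e, s, t$, if $S_e^{X_0 \oplus \dots \oplus X_s}$ has a node of length~$t$, then $X_{\langle e, s\rangle + 1} \uh t$ is such a node. Since $\langle e, s \rangle \geq s$, the sets~$X_i$ can be chosen one after another, so $\C \neq \emptyset$. For a member of~$\C$, each non-empty $\Pi^0_1(X_0 \oplus \dots \oplus X_s)$ class, and in particular each such singleton, contains some~$X_i$. Thus every member of~$\C$ codes a Scott set. The low basis theorem gives~(a), and (b) is immediate.

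For~(c), fix~$e$. By compactness, $W = \bigcap_{M \in \C} W^M_e$ is c.e.\ in~$Z$, so $W \neq B$. If $W \not\subseteq B$, then $W^M_e \neq B$ for all $M \in \C$. Otherwise, pick $x \in B \setminus W$ and replace~$\C$ by its non-empty $\Pi^0_1(Z)$ subclass $\{M \in \C : x \notin W^M_e\}$. Do this for each~$e$ in turn, and take $M$ in the intersection of the resulting classes.
\end{proof}

\begin{definition}
A \emph{tower} is a finite or infinite sequence of Scott sets $\M_0, \M_1, \dots$, with codes $M_0, M_1, \dots$, such that $M_k' \in \M_{k+1}$ whenever $\M_{k+1}$ is defined.
\end{definition}

Note that $\M_k \subseteq \M_{k+1}$. Using Lemma~\ref{lem:scott}(a), fix once and for all an infinite tower with $\emptyset^{(k)} \in \M_k$ and $M_k' \leq_T \emptyset^{(k+1)}$, and call it the \emph{low tower}. For any $n \geq 0$, its first $n$ terms followed by any coded Scott set containing~$\emptyset^{(n)}$ form a tower.

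\subsection{Adapted ultrafilters}

The \emph{trace} of an ultrafilter~$\U$ on a code $M = \bigoplus_i X_i$ is the set $\{i : X_i \in \U\}$.

\begin{lemma}\label{lem:search}
Let $M = \bigoplus_i X_i$ code~$\M$, and let $V$ be the trace of~$\U$ on~$M$. The set of pairs $(e, i)$ such that $W_e^{X_i}$ misses some $\U$-reservoir from~$\M$ is c.e.\ in $V \oplus M'$.
\end{lemma}

\begin{proof}
Search through indices for $\vec R, X \in \M$. The oracle~$V$ decides whether $X \in \U$. The oracle~$M'$ decides the $\Pi^0_1(M)$ statement that $\vec R$ consists of tournaments and $W_e^{X_i}$ misses $\Tr(\vec R, X)$.
\end{proof}

\begin{definition}
An ultrafilter~$\U$ is \emph{adapted} to a tower if, whenever $\M_{k+1}$ is defined,
\begin{enumerate}
\item[(A1)] the trace of~$\U$ on~$M_k$ belongs to~$\M_{k+1}$;
\item[(A2)] every small $\Sigma^0_1(\M_k)$ family misses a reservoir from~$\M_k$.
\end{enumerate}
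\end{definition}

By Lemma~\ref{lem:search}, an adapted ultrafilter has the following property whenever $\M_{k+1}$ is defined:
\begin{enumerate}
\item[(A3)] for each $Z \in \M_k$, the set $\{e : W^Z_e \text{ is small}\}$ is c.e.\ in a member of~$\M_{k+1}$.
\end{enumerate}

\begin{proposition}\label{prop:adapted}
For every tower there is a consistent collection~$\DD$, each member of which is c.e.\ in some~$M_k$, such that every ultrafilter realizing~$\DD$ is adapted to the tower.
\end{proposition}

\begin{proof}
We build consistent collections $\emptyset = \DD_0 \subseteq \DD_1 \subseteq \cdots$, one for each term of the tower, and let $\DD$ be their union. Each $\DD_k$ consists of $\Sigma^0_1(\M_k)$ families and has the form $\{W_e^{M_k} : e \in I_k\}$, where $I_k$ is c.e.\ in~$M_k'$. Suppose that $\DD_k$ has been built and that $\M_{k+1}$ is defined. Write $M_k = \bigoplus_i X_i$.

An ultrafilter realizes~$\DD_k$ and has trace~$V$ on~$M_k$ if and only if it realizes
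\[
\DD_k \cup \{X_i^\bullet : i \in V\} \cup \{(\omega \setminus X_i)^\bullet : i \notin V\}.
\]
By Lemma~\ref{lem:refutation}, the sets~$V$ for which this collection is consistent form a $\Pi^0_1(M_k')$ class, since $M_k'$ decides whether a given tuple of $M_k$-c.e.\ families has an $m$-refutation. The class is non-empty because $\DD_k$ is consistent, so it has a member in~$\M_{k+1}$. We may therefore fix an ultrafilter~$\V$ which realizes~$\DD_k$ and whose trace~$V$ on~$M_k$ lies in~$\M_{k+1}$. Put
\[
\DD_{k+1} = \{D : D \text{ is } \Sigma^0_1(\M_k) \text{ and meets every $\V$-reservoir from } \M_k\}.
\]
Then $\DD_k \subseteq \DD_{k+1}$. By Lemma~\ref{lem:search}, the set of pairs $(e, i)$ with $W_e^{X_i} \in \DD_{k+1}$ is co-c.e.\ in $V \oplus M_k' \in \M_{k+1}$, hence computable in~$M_{k+1}'$. Translating these pairs into indices relative to~$M_{k+1}$ gives~$I_{k+1}$.

Suppose that $\DD_{k+1}$ is inconsistent, so that some $D_1, \dots, D_r \in \DD_{k+1}$ have an $m$-refutation. These families are c.e.\ in a single member of the Scott set~$\M_k$. By Lemma~\ref{lem:refutation}(2), they have an $m$-refutation $(\vec R, Y_1, \dots, Y_r)$ in~$\M_k$. Some $Y_j$ belongs to~$\V$, and then $D_j$ misses a $\V$-reservoir from~$\M_k$, a contradiction.

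Finally, let $\U$ realize~$\DD_{k+1}$. This collection contains $X^\bullet$ for every $X \in \V \cap \M_k$, so $\U$ and~$\V$ agree on~$\M_k$, which gives~(A1). A $\U$-small $\Sigma^0_1(\M_k)$ family is not in~$\DD_{k+1}$, so it misses a $\V$-reservoir from~$\M_k$. That is also a $\U$-reservoir, which gives~(A2).
\end{proof}

\section{Forcing framework}\label{sect:forcing}

In this section $\U$ is an arbitrary ultrafilter, unless stated otherwise.

\subsection{Forcing conditions}

\begin{definition}
A \emph{condition} is a pair $c = (\sigma, \R)$, where $\R = \Tr(\vec R, X)$ is a reservoir and $\sigma < X$. We call $\sigma$ the \emph{stem} of~$c$, and put $[c] = \{\sigma \cup \tau : \tau \in \R\}$. A condition~$d$ \emph{extends}~$c$, written $d \leq c$, if $[d] \subseteq [c]$.
\end{definition}

The stem of any $d \leq c$ belongs to~$[c]$, so it end-extends the stem of~$c$. Intersecting~$\R$ with another reservoir gives an extension with the same stem. The next lemma is the only one which uses the combinatorics of tournaments.

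\begin{lemma}\label{lem:extension}
Let $c = (\sigma, \Tr(\vec R, X))$ be a condition and $D$ a large family. Then $c$ has an extension $(\sigma \cup \tau, \Tr(\vec R, X^*))$ with $\tau \in D$ and $X^* \leq_T \vec R \oplus X$.
\end{lemma}

\begin{proof}
Color each $x \in \omega$ by the set of those $R \in \vec R$ for which $\{y : R(x, y)\} \in \U$. There are finitely many colors, so one color class~$Y$ belongs to~$\U$. Let $K$ be its color. Pick $\tau \in D \cap \Tr(\vec R, X \cap Y)$, and let
\[
X^* = \{y \in X : \tau < \{y\} \text{ and } (\forall x \in \tau)(\forall R \in \vec R)\ [R(x, y) \leftrightarrow R \in K]\}.
\]
This set is computable in $\vec R \oplus X$, and it is a finite intersection of members of~$\U$. For each $R \in \vec R$, all the edges between $\tau$ and~$X^*$ point the same way, so no 3-cycle in $\tau \cup X^*$ meets both sets. Hence $\tau \cup \rho \in \Tr(\vec R, X)$ for every $\rho \in \Tr(\vec R, X^*)$, as required.
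\end{proof}

Taking $D = \omega^\bullet$, we see that every condition has an extension with a longer stem.

\subsection{Forcing question}

Formulas have one set variable~$G$ and no set parameters. We write a $\Sigma^0_1$ sentence as $\Phi^G_e(0){\downarrow}$ and, for $k \geq 1$, a $\Sigma^0_{k+1}$ sentence as $\exists x\, \neg\psi(x)$ with $\psi$ a $\Sigma^0_k$ formula. The letters $\varphi, \psi$ always denote formulas of these forms.

\begin{definition}
We define the family~$D_\varphi$ and the relation~$\Vdash$ by induction on the level of~$\varphi$.
\begin{itemize}
\item If $\varphi$ is $\Phi^G_e(0){\downarrow}$, then $D_\varphi$ consists of those $\sigma$ such that $\Phi^\sigma_e(0)$ halts with no query above $\max \sigma$ (where $\max \emptyset = -1$). We let $c \Vdash \varphi$ if the stem of~$c$ is in~$D_\varphi$.
\item If $\varphi$ is $\exists x\, \neg\psi(x)$, then $D_\varphi = \{\sigma : D_{\psi(x)}/\sigma \text{ is small for some } x\}$. We let $c \Vdash \varphi$ if $c \Vdash \neg\psi(x)$ for some~$x$.
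\item In both cases, $c \Vdash \neg\varphi$ if $[c]$ misses~$D_\varphi$.
\end{itemize}
A condition \emph{decides}~$\varphi$ if it forces $\varphi$ or~$\neg\varphi$.
\end{definition}

Forcing clearly persists under extension. Observe that $(\sigma, \R) \Vdash \neg\varphi$ if and only if $\R$ misses $D_\varphi/\sigma$. It follows that the stem of a condition forcing~$\varphi$ lies in~$D_\varphi$, so no condition forces both $\varphi$ and~$\neg\varphi$.

\begin{lemma}\label{lem:question}
Let $c$ be a condition with stem~$\sigma$.
\begin{enumerate}
\item[(1)] If $D_\varphi/\sigma$ is small, then some extension of~$c$ forces~$\neg\varphi$.
\item[(2)] If $\bigcup_{i \in I} (D_{\varphi_i}/\sigma)$ is large, then some extension of~$c$ forces one of the~$\varphi_i$.
\end{enumerate}
In particular, every sentence is decided by some extension of~$c$.
\end{lemma}

\begin{proof}
For~(1), intersect the reservoir of~$c$ with one which misses $D_\varphi/\sigma$. For~(2), Lemma~\ref{lem:extension} gives $d \leq c$ whose stem~$\rho$ lies in some~$D_{\varphi_i}$. If $\varphi_i$ is~$\Sigma^0_1$, then $d \Vdash \varphi_i$. If $\varphi_i$ is $\exists x\, \neg\psi(x)$, then some $D_{\psi(x)}/\rho$ is small, and we apply~(1) to $d$ and~$\psi(x)$.
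\end{proof}

\begin{lemma}\label{lem:truth}
Let $c_0 \geq c_1 \geq \cdots$ be conditions such that the union~$H$ of their stems is infinite, and such that every sentence of level at most~$n$ is decided by some~$c_s$. Then a sentence~$\varphi$ of level at most~$n$ holds of~$H$ if and only if some $c_s$ forces~$\varphi$, and it fails if and only if some $c_s$ forces~$\neg\varphi$. If moreover $c_0 = (\emptyset, \Tr(T, \omega))$, then $H$ is $T$-transitive.
\end{lemma}

\begin{proof}
Exactly one of $\varphi$ and $\neg\varphi$ is forced along the sequence, so the two equivalences say the same thing. A $\Sigma^0_1$ sentence~$\varphi$ holds of~$H$ if and only if some stem belongs to~$D_\varphi$, because the stems are arbitrarily long initial segments of~$H$. By induction, $\exists x\, \neg\psi(x)$ holds of~$H$ if and only if some $c_s$ forces some~$\neg\psi(x)$, that is, forces $\exists x\, \neg\psi(x)$. For the last assertion, every stem belongs to $[c_0] = \Tr(T, \omega)$.
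\end{proof}

\begin{lemma}\label{lem:complexity}
Suppose that $\U$ is adapted to a tower of which $\M_k$ is a term. Then the families~$D_\varphi$, for $\varphi$ a $\Sigma^0_{k+1}$ sentence, are uniformly c.e.\ in a member of~$\M_k$.
\end{lemma}

\begin{proof}
For $k = 0$ they are uniformly c.e. If the claim holds for~$k$, then by~(A3) the relation ``$D_\psi/\sigma$ is small'', for $\psi$ a $\Sigma^0_{k+1}$ sentence, is c.e.\ in a member of~$\M_{k+1}$. By the definition of~$D_\varphi$, the claim holds for~$k+1$.
\end{proof}

\subsection{Diagonalization}

\begin{definition}
An ultrafilter \emph{separates} a sequence of families $(D_x)_{x \in \omega}$ from a set~$B$ if either $D_x$ is small for some $x \in B$, or $\bigcup_{x \notin B} D_x$ is large.
\end{definition}

\begin{lemma}\label{lem:diag}
Let $\Gamma$ be a set of formulas~$\varphi(x)$. Suppose that $\U$ separates $(D_{\varphi(x)}/\sigma)_{x \in \omega}$ from~$B$ for every $\varphi \in \Gamma$ and every~$\sigma$. Then for each tournament~$T$ there is an infinite $T$-transitive set~$H$ relative to which no formula of~$\Gamma$ defines~$B$.
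\end{lemma}

\begin{proof}
By Lemma~\ref{lem:question}, for each $\varphi \in \Gamma$, every condition has an extension which forces $\neg\varphi(x)$ for some $x \in B$, or forces $\varphi(x)$ for some $x \notin B$. Starting from $(\emptyset, \Tr(T, \omega))$, build a decreasing sequence of conditions which does this for every $\varphi \in \Gamma$, decides every sentence, and lengthens the stem infinitely often. By Lemma~\ref{lem:truth}, the union of the stems is as required.
\end{proof}

\section{Strong cone avoidance for arithmetic reductions}\label{sect:arith}

For the first main theorem, any ultrafilter adapted to the low tower will do.

\begin{proof}[Proof of Main Theorem~\ref{thm:arith}]
By Proposition~\ref{prop:adapted}, fix such an ultrafilter. Given a formula~$\varphi(x)$ and a finite set~$\sigma$, let $D_x = D_{\varphi(x)}/\sigma$. By Lemma~\ref{lem:complexity} and~(A3), the set $\{x : D_x \text{ is large}\}$ is arithmetic, so it differs from~$B$. Thus either $D_x$ is small for some $x \in B$, or $D_x$ is large for some $x \notin B$. In both cases $(D_x)$ is separated from~$B$. Apply Lemma~\ref{lem:diag} with $\Gamma$ the set of all formulas~$\varphi(x)$.
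\end{proof}

\section{Layerwise strong cone avoidance}\label{sect:layer}

The previous argument loses a level, since~(A3) describes smallness over~$\M_k$ in terms of~$\M_{k+1}$. At the top level we therefore do not try to define smallness. We choose the ultrafilter so that it separates from~$B$ directly.

\begin{proposition}\label{prop:top}
Suppose that $B$ is not c.e.\ in~$Z$. Every consistent collection~$\DD$ of $Z$-c.e.\ families is realized by an ultrafilter which separates every uniformly $Z$-c.e.\ sequence of families from~$B$.
\end{proposition}

\begin{proof}
Going through the $Z$-c.e.\ families one at a time, enlarge $\DD$ until it is maximal among the consistent collections of $Z$-c.e.\ families. Call a uniformly $Z$-c.e.\ sequence $(D_x)$ \emph{relevant} if $D_x \in \DD$ for all $x \in B$, and put
\[
\EE = \Bigl\{\, \bigcup_{x \notin B} D_x : (D_x) \text{ is relevant} \Bigr\}.
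\]
Since $B \neq \omega$, the constant sequences show that $\DD \subseteq \EE$.

We claim that $\EE$ is consistent. Otherwise, there are relevant sequences $(D^1_x), \dots, (D^r_x)$ such that the tuple of the corresponding members of~$\EE$ has an $m$-refutation, for some~$m$. For $x \notin B$, this is also an $m$-refutation of $(D^1_x, \dots, D^r_x)$. For $x \in B$, the latter tuple lies in~$\DD$ and has no $m$-refutation. Therefore
\[
B = \{x : (D^1_x, \dots, D^r_x) \text{ has no $m$-refutation}\}.
\]
By Lemma~\ref{lem:refutation}(2), $B$ is c.e.\ in~$Z$, a contradiction.

Let $\U$ realize~$\EE$. By maximality, $\DD$ is exactly the collection of $\U$-large $Z$-c.e.\ families. So if $(D_x)$ is uniformly $Z$-c.e.\ and $D_x$ is large for all $x \in B$, then $(D_x)$ is relevant, and $\bigcup_{x \notin B} D_x$ is large.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:layer}]
By Post's theorem, $B$ is not c.e.\ in $\emptyset^{(n-1)}$. Form a tower $\M_0, \dots, \M_{n-1}$ from the first $n-1$ terms of the low tower and, by Lemma~\ref{lem:scott}(c), a Scott set $\M_{n-1} \ni \emptyset^{(n-1)}$ such that $B$ is not c.e.\ in $Z = M_{n-1}$. Let $\DD$ be the collection given by Proposition~\ref{prop:adapted}. Its members are $Z$-c.e., so Proposition~\ref{prop:top} gives an ultrafilter which is adapted to the tower and separates every uniformly $Z$-c.e.\ sequence from~$B$. By Lemma~\ref{lem:complexity}, the sequence $(D_{\varphi(x)}/\sigma)_{x \in \omega}$ is uniformly $Z$-c.e.\ for each $\Sigma^0_n$ formula~$\varphi(x)$ and each~$\sigma$. Apply Lemma~\ref{lem:diag} with $\Gamma$ the set of $\Sigma^0_n$ formulas.
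\end{proof}

The version of Main Theorem~\ref{thm:layer} for~$\Delta^0_n$ follows by applying it to $B$ or to its complement.

\section{Effective constructions and lowness}\label{sect:low}

As in~\cite{LPM}, the last main theorem is deduced from a sharper statement. No uniformity is needed in the preceding lemmas, because suitable extensions can be found by exhaustive search.

\begin{theorem}\label{thm:pa}
Let $n \geq 1$, let $T$ be a $\Delta^0_n$ tournament, and let $P$ have PA degree over~$\emptyset^{(n)}$. Some infinite $T$-transitive set~$H$ satisfies $H^{(n)} \leq_T P$.
\end{theorem}

\begin{proof}
Form a tower $\M_0, \dots, \M_n$ from the first $n$ terms of the low tower and, by Lemma~\ref{lem:scott}(b), a Scott set $\M_n \ni \emptyset^{(n)}$ with $M_n \leq_T P$. Let $\U$ be adapted to this tower. Write $\M = \M_{n-1}$ and $M = M_{n-1}$, and let $V$ be the trace of~$\U$ on~$M$. Then $T \in \M$, and $V \oplus M' \leq_T P$ by~(A1). We consider only sentences of level at most~$n$. By Lemma~\ref{lem:complexity}, their families~$D_\varphi$ are uniformly c.e.\ in a member of~$\M$.

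An \emph{$\M$-condition} is a condition whose reservoir is from~$\M$. The extensions in Lemma~\ref{lem:question} arise from two operations. One is Lemma~\ref{lem:extension}, which takes $\M$-conditions to $\M$-conditions. The other is intersection with a reservoir missing a small family $D_\psi/\rho$, and by~(A2) that reservoir can be taken from~$\M$. Hence, given any sentence~$\varphi$, every $\M$-condition extends to an $\M$-condition which has a longer stem and decides~$\varphi$.

Name an $\M$-condition by its stem and by $M$-indices for $\vec R$ and~$X$. The set of names is computable in $V \oplus M'$. On names, the relations $d \leq c$ and $d \Vdash \neg\varphi$ are $\Pi^0_1(M)$, hence $P$-computable. By its definition, the relation $d \Vdash \varphi$ is then c.e.\ in~$P$. So $P$ can search for an extension as above, and learns which of $\varphi$ and $\neg\varphi$ it forces.

Starting from $(\emptyset, \Tr(T, \omega))$, treat all the sentences in turn in this way, and let $H$ be the union of the stems. By Lemma~\ref{lem:truth}, $H$ is an infinite $T$-transitive set, and $P$ decides which $\Sigma^0_n$ sentences hold of~$H$. Thus $H^{(n)} \leq_T P$.
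\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:low}]
By Lemma~\ref{lem:scott}(a), some code~$P$ of a Scott set containing $\emptyset^{(n)}$ satisfies $P' \leq_T \emptyset^{(n+1)}$. Such a code has PA degree over~$\emptyset^{(n)}$. The set~$H$ given by Theorem~\ref{thm:pa} then satisfies $H^{(n+1)} \leq_T P' \leq_T \emptyset^{(n+1)}$.
\end{proof}

\end{document}
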